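\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\title{A Short Proof of the Pareto Frontier\\ for Search Games with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Searcher looks for a Hider on the infinite line, aided by an unreliable {\em prediction} of the side on which he hides. Angelopoulos, Lidbetter and Panagiotou determined the optimal tradeoff between the {\em consistency} and the {\em robustness} of her mixed strategies. We give a short, self-contained proof of their theorem. The lower bound comes from applying $\ln z\le z-1$ at each turn of the search and adding up the results. It needs no auxiliary game, no optimization over the number of turns and no case analysis. We also derive their two frontiers for box search from a single scheduling inequality.
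\end{abstract}

\section{Introduction}

Anyone who searches for a lost object must decide how far to pursue one possibility before turning to another. The theory of {\em search games}~\cite{AG,Gal} models this decision as a zero-sum game between a mobile Searcher and an immobile Hider. Its best-known example is {\em linear search}, in which the Hider picks a point of the real line and the payoff is the time taken to reach that point divided by its distance from the origin. Pure strategies can guarantee a payoff of $9$~\cite{BN} and mixed strategies about $4.59$~\cite{Gal,KRT}. Both bounds are optimal.

\subsection{Searching with a prediction}

Suppose the Searcher is told where to look, by a source that may be wrong. Her strategy is then judged by two numbers. The {\em consistency} is her guarantee when the prediction holds, and the {\em robustness} is her guarantee in all circumstances. Angelopoulos, Lidbetter and Panagiotou~\cite{ALP} found the Pareto frontier of these quantities over mixed strategies in three games. Two are box search games. The third, which requires their longest proof and is our main subject, is linear search with a predicted direction.

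Their proof for the line has two stages. (All comparisons refer to the arXiv version of~\cite{ALP}.) First, scalarization on a convex hull reduces the problem to a family of auxiliary games. Second, these games are solved by extending an argument of Gal~\cite{Gal}. The Hider uses differently scaled distributions on the two halflines, the payoff is bounded by the inequality of arithmetic and geometric means, and the bound is optimized over the number of turns. This is done in four cases, according to the first direction and the parity of the number of turns, and the last case splits again.

\subsection{Contribution}

We prove the same theorem (Theorem~\ref{thm:line}) by a direct argument. Its core is the following inequality between the consistency $C$ and the robustness $R$ of any mixed strategy:
\[
\frac{C-1}{a}+\frac{R-1}{b}\ \ge\ 2
\qquad\text{whenever } 0<a\le b \text{ and } \ln(ab)=2+\frac1a+\frac1b .
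\]
Equality holds for the randomized geometric strategy that multiplies its search length alternately by $a$ and by $b$.

To prove the inequality we use {\em the same} random distance on both halflines and bound the cost of each turn separately. A turn costs at least the logarithm of the factor by which the search length changes, minus a constant that depends only on the side. The logarithms telescope, and the condition on $a$ and $b$ says exactly that the two constants cancel. The number of turns, its parity and the first direction therefore never need to be considered.

Section~\ref{sec:box} is independent of the proof for the line. It treats both box search games of~\cite{ALP} at once, so that all three frontiers are proved here. No result of~\cite{ALP}, or of any other work on search, is used as a black box.

\subsection{Other related work}

The frontiers and the strategies that attain them are due to~\cite{ALP}, as is the idea of bounding a weighted sum of $C$ and $R$. Geometric search with a random offset goes back to Gal~\cite{Gal} and to Kao, Reif and Tate~\cite{KRT}. Our lower bound averages over a random Hider, as in Yao's principle~\cite{Yao}. The random distance is Gal's distribution reweighted by $1/x$, known in auction theory as a truncated equal-revenue distribution. Summing tangent bounds for the logarithm is a classical way to prove the inequality of means. Our contribution is to place these tangents at $a$ and $b$, which absorbs the asymmetry of the game and removes the case analysis.

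The closest recent argument is that of Basiak et al.~\cite{BBST}. For search without predictions under a worst-case constraint, they also bound a sum of step ratios by a multiple of the logarithm of the last step, up to a constant. Krizanc~\cite{Kri} treats searchers with few random bits by means of recurrences. Directional predictions for pure strategies were studied by Angelopoulos~\cite{Ang}.

For box search we use the weights of~\cite{ALP}, Smith's scheduling rule~\cite{Smi}, and known optimal strategies for the games without predictions~\cite{CDHW,BLL}; see the survey~\cite{Lid}. We reprove the facts we need.

\section{Preliminaries}

Let $Y$ be the set of hiding places and $H$ a nonempty proper subset of $Y$, the prediction. We write $S$ for a pure strategy of the Searcher, $s$ for a mixed one, and $u(s,y)$ for the expected payoff against $y\in Y$. The consistency and robustness of $s$ are
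\[
C(s)=\sup_{y\in H}u(s,y)\qquad\text{and}\qquad R(s)=\sup_{y\in Y}u(s,y),
\]
so $C(s)\le R(s)$. Throughout, we consider strategies of finite robustness. The {\em Pareto frontier} is the set of pairs $(C(s),R(s))$ that are minimal in the coordinatewise order. We will recognize it as follows.

\begin{lemma}\label{lem:frontier}
Let $P$ be a set of pairs of the form $(C(s),R(s))$. Suppose that
\begin{enumerate}
\item[(i)] each point of $P$ minimizes $wC+w'R$ over all strategies, for some $w,w'>0$;
\item[(ii)] $P$ contains a point $(v,v)$, and for every $s$ with $C(s)\le v$ it contains a point with first coordinate $C(s)$.
\end{enumerate}
Then $P$ is the Pareto frontier.
\end{lemma}

\begin{proof}
By (i), every point of $P$ is minimal. Conversely, let $s$ be Pareto optimal. Then $C(s)\le v$, since otherwise $R(s)\ge C(s)>v$ and $(v,v)$ dominates $s$. By (ii), $P$ contains a point $(C(s),r)$. This point and $(C(s),R(s))$ are both minimal, so they coincide.
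\end{proof}

\section{Searching in the Infinite Line}\label{sec:line}

We use the model of~\cite{ALP}, with $Y=\mathbb{R}\setminus\{0\}$ and $H=(0,\infty)$. A pure strategy is a sequence $S=(x_j)_{j\in\mathbb{Z}}$ of positive numbers with $x_{j+2}>x_j$. In iteration $j$ the Searcher walks to distance $x_j$ and returns to the origin, going right if $j$ is even and left if $j$ is odd. We may assume that $\sum_{j<0}x_j<\infty$ and that $x_j\to\infty$ as $j\to\infty$. Indeed, any other sequence has infinite cost against some nonzero integer, so such sequences have total probability zero when the robustness is finite.

If $y$ is first reached in iteration $k$, the payoff is
\[
u(S,y)=1+\frac{2\,d(S,y)}{|y|},\qquad\text{where } d(S,y)=\sum_{j<k}x_j .
\]
Group the iterations before $k$ into pairs $(j,j+1)$ with $j=k-2,k-4,\dots$. These $j$ are exactly the iterations on the side of $y$ that turn short of it. Hence, for $y>0$,
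\begin{equation}\label{eq:delay}
d(S,y)=\sum_{j\text{ even}}(x_j+x_{j+1})\,\ind[x_j<y],
\qquad
d(S,-y)=\sum_{j\text{ odd}}(x_j+x_{j+1})\,\ind[x_j<y].
\end{equation}

We start with the upper bound. The strategies below are the biased geometric strategies of~\cite{ALP}, written in different parameters.

\begin{definition}
Let $0<a\le b$ with $ab>1$. Put $a_j=a$ for even $j$ and $a_j=b$ for odd $j$. The strategy $s(a,b)$ draws $U$ uniformly from $(0,1)$ and sets $x_0=(ab)^U$ and $x_{j+1}=a_jx_j$ for all $j\in\mathbb{Z}$.
\end{definition}

\begin{proposition}\label{prop:upper}
The strategy $s(a,b)$ has consistency $1+\dfrac{2(1+a)}{\ln(ab)}$ and robustness $1+\dfrac{2(1+b)}{\ln(ab)}$.
\end{proposition}

\begin{proof}
For $j$ of a fixed parity, the numbers $\ln x_j$ form a uniformly shifted arithmetic progression with difference $\ln(ab)$. Summing over that parity, for any $y>0$,
\[
\E\sum_j x_j\,\ind[x_j<y]=\frac1{\ln(ab)}\int_{-\infty}^{\ln y}e^z\,dz=\frac{y}{\ln(ab)}.
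\]
Now use~\eqref{eq:delay} with $x_j+x_{j+1}=(1+a_j)x_j$, and recall that $a\le b$.
\end{proof}

We turn to the lower bound. Let
\[
\varphi(t)=\ln t-1-\frac1t ,
\]
which is a continuous, strictly increasing bijection from $(0,\infty)$ to $\mathbb{R}$. Call a pair $0<a\le b$ {\em balanced} if $\varphi(a)+\varphi(b)=0$, that is, if $\ln(ab)=2+1/a+1/b$. In particular, $ab>1$.

\begin{theorem}\label{thm:lower}
If $(a,b)$ is balanced, then every mixed strategy $s$ satisfies
\begin{equation}\label{eq:main}
\frac{C(s)-1}{a}+\frac{R(s)-1}{b}\ \ge\ 2,
\end{equation}
with equality for $s=s(a,b)$.
\end{theorem}

\begin{proof}
The equality is immediate from Proposition~\ref{prop:upper}. For the inequality, fix $L>1$ and let $D=\min\{1/U,L\}$, with $U$ uniform on $(0,1)$. Then $\Pr(D>x)=1/\max\{1,x\}$ for $0<x<L$, and $\E D=1+\ln L$. By~\eqref{eq:delay}, for every pure strategy $S$,
\[
F(S):=\E\left[\frac{d(S,D)}{a}+\frac{d(S,-D)}{b}\right]
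=\sum_{j}\frac{x_j+x_{j+1}}{a_j}\,\Pr(D>x_j).
\]
Let $n$ be the first index with $x_n\ge L$, and let $m$ be the last index before $n$ with $x_m\le1$. For $m\le j<n$ put $t_j=x_{j+1}/\max\{1,x_j\}$, so that $t_m\cdots t_{n-1}=x_n\ge L$. The $j$th term of $F(S)$ equals $(1+t_j)/a_j$ for $m<j<n$, and the $m$th term is at least $t_m/a_m$. The inequality $z\ge1+\ln z$ at $z=t_j/a_j$ gives
\[
\frac{1+t_j}{a_j}\ \ge\ \ln t_j-\varphi(a_j).
\]
The constants $\varphi(a_j)$ alternate between $\varphi(a)$ and $-\varphi(a)$. Therefore, discarding all other terms,
\[
F(S)\ \ge\ \sum_{j=m}^{n-1}\bigl(\ln t_j-\varphi(a_j)\bigr)-\frac1{a_m}
\ \ge\ \ln L-|\varphi(a)|-\frac1a .
\]
Now draw $S$ from $s$, independently of $D$. For each $y>0$ we have $\E\,d(S,y)\le(C(s)-1)y/2$ and $\E\,d(S,-y)\le(R(s)-1)y/2$. Exchanging the two expectations of nonnegative quantities, we obtain
\[
\left(\frac{C(s)-1}{a}+\frac{R(s)-1}{b}\right)\frac{1+\ln L}{2}
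\ \ge\ \E F(S)\ \ge\ \ln L-|\varphi(a)|-\frac1a .
\]
Divide by $\ln L$ and let $L\to\infty$.
\end{proof}

The two bounds give the frontier, which we state in the parameters of~\cite{ALP}. We include the endpoint $\lambda=1$, left out of the statement there, which is the solution of the game without predictions.

\begin{theorem}\label{thm:line}
The Pareto frontier of linear search with a directional prediction is
\[
P=\left\{\left(1+\frac{1+\mu\bar\alpha}{\ln\bar\alpha},\ 1+\frac{1+\bar\alpha/\mu}{\ln\bar\alpha}\right):\lambda\in(0,1]\right\},
\]
where $\mu=\sqrt\lambda$ and $\bar\alpha$ is the unique minimizer over $\alpha>1$ of
\[
f(\alpha)=1+\lambda+\frac{1+\lambda+2\sqrt\lambda\,\alpha}{\ln\alpha}.
\]
\end{theorem}

\begin{proof}
We have $f'(\alpha)=\mu\bigl(\varphi(\mu\alpha)+\varphi(\alpha/\mu)\bigr)/(\ln\alpha)^2$. The numerator is negative at $\alpha=1$ and increases strictly to infinity. So $\bar\alpha$ is the unique $\alpha$ for which $(\mu\alpha,\alpha/\mu)$ is balanced. Every balanced pair $(a,b)$ arises in this way, with $\lambda=a/b$. By Proposition~\ref{prop:upper}, $P$ is therefore the set of consistency--robustness pairs of the strategies $s(a,b)$ with $(a,b)$ balanced.

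Condition (i) of Lemma~\ref{lem:frontier} is Theorem~\ref{thm:lower}. For (ii), let $\alpha^*\approx3.59$ be the zero of $\varphi$. The balanced pairs are given by $a\in(0,\alpha^*]$ and $b=\varphi^{-1}(-\varphi(a))$. At $a=b=\alpha^*$ we get the point $(v,v)$ with $v=1+\alpha^*$. The consistency of $s(a,b)$ is continuous in $a$, and it is at most $1+2a$ by the equality in~\eqref{eq:main}. It thus takes every value in $(1,v]$. Finally, every strategy has $C(s)>1$, because $d(S,1)>0$ for all $S$.
\end{proof}

\section{Box Search}\label{sec:box}

Here $Y$ is a finite set of boxes, and opening box $i$ takes time $t_i>0$. Each opening of the Hider's box reveals him independently with probability $q\in(0,1]$. The payoff is the expected time until he is found. A pure strategy is a permutation of $Y$ if $q=1$, and an infinite sequence of boxes if $q<1$. Put $\theta=1-q$, with $0^0=1$. For nonempty $Z\subseteq Y$, let
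\[
t(Z)=\sum_{i\in Z}t_i,\qquad
V_1(Z)=\frac{t(Z)}2+\frac{\sum_{i\in Z}t_i^2}{2t(Z)},\qquad
V_q(Z)=V_1(Z)+\frac{\theta}{q}\,t(Z).
\]
We abbreviate $A=t(H)$ and $B=t(H^c)$, where $H^c=Y\setminus H$.

Arrange the boxes of $Z$ as arcs of lengths $t_i$ on a circle, and choose a uniform point of the circle once and for all. A {\em pass} of $Z$ opens the boxes in circular order, starting with the one that contains the point. The time to complete box $i$ is the distance from the start of the first arc to the point, plus the distance from the point to the end of arc $i$. Its mean is thus $V_1(Z)$ for every $i\in Z$. The number $M$ of times the Hider is overlooked satisfies $\Pr(M\ge\ell)=\theta^\ell$ and $\E M=\theta/q$. So repeated passes of $Z$ find a Hider in $Z$ in expected time $V_q(Z)$.

\begin{definition}
For $k\ge0$, the strategy $s^k$ makes $k$ passes of $H$ and then alternates between passes of $H^c$ and of $H$, beginning with $H^c$. If $q=1$, we take $k\in\{0,1\}$ and stop once all boxes have been opened.
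\end{definition}

Under $s^k$, a Hider in $H$ also waits for $\max\{M+1-k,0\}$ passes of $H^c$, and a Hider in $H^c$ also waits for $k+M$ passes of $H$. The payoffs against boxes in $H$ and in $H^c$ are therefore, respectively,
\[
c_k=V_q(H)+\frac{\theta^k}{q}B
\qquad\text{and}\qquad
r_k=V_q(H^c)+\Bigl(k+\frac\theta q\Bigr)A .
\]

\begin{lemma}\label{lem:box}
For every such $k$ and every strategy $s$,
\begin{equation}\label{eq:box}
A\,C(s)+\theta^kB\,R(s)\ \ge\ Ac_k+\theta^kBr_k\ =\ Ac_{k+1}+\theta^kBr_{k+1}.
\end{equation}
Moreover, $Ac_0+Br_0=t(Y)V_q(Y)$.
\end{lemma}

\begin{proof}
The equality in~\eqref{eq:box} holds because $c_k-c_{k+1}=\theta^kB$ and $r_{k+1}-r_k=A$. Let $w_i=1$ on $H$ and $w_i=\theta^k$ on $H^c$, and put $W(s)=\sum_iw_it_iu(s,i)$. The left side of~\eqref{eq:box} is at least $W(s)$.

Regard the $(m+1)$st opening of box $i$ as a job $e$ of length $t_e=t_i$ and priority $\pi_e=w_i\theta^m$. Here $m\ge0$, and only $m=0$ occurs if $q=1$. A pure strategy $S$ with finite payoffs performs every job. If it completes $e$ at time $T_e$, then
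\[
\frac{W(S)}q=\sum_e\pi_et_eT_e=\sum_e\pi_et_e^2+\sum_{\{e,e'\}}t_et_{e'}\,\pi_{\mathrm{later}(e,e')},
\]
where the last sum is over unordered pairs of distinct jobs. Any order of nonincreasing priority minimizes all its terms at once. Every realization of $s^k$ is such an order, so $W(s)\ge W(s^k)=Ac_k+\theta^kBr_k$. For $k=0$, repeated passes of $Y$ also form such an order, which proves the last claim.
\end{proof}

\begin{theorem}\label{thm:box}
Let $v=V_q(Y)$. If $q=1$, the Pareto frontier is the segment from $(v,v)$ to $(c_1,r_1)$. If $q<1$, it is the polygonal path through $(v,v),(c_1,r_1),(c_2,r_2),\dots$.
\end{theorem}

\begin{proof}
Since $0<V_1(Z)\le t(Z)$, we have
\[
c_0-r_0=V_1(H)-V_1(H^c)+B>0,\qquad c_1-r_1=V_1(H)-V_1(H^c)-A<0 .
\]
So the segment from $(c_0,r_0)$ to $(c_1,r_1)$ crosses the diagonal, and by Lemma~\ref{lem:box} it does so at $(v,v)$. Each point $(c,r)$ of the stated path thus has $c\le r$ and is attained by mixing some $s^k$ and $s^{k+1}$. Condition (i) of Lemma~\ref{lem:frontier} is~\eqref{eq:box}. For (ii), it suffices to show that every $s$ has $C(s)\ge c_k$ for some vertex $(c_k,r_k)$ of the path. This follows from~\eqref{eq:box}, taking $k=1$ if $q=1$, and any $k\ge1$ with $r_k\ge R(s)$ if $q<1$.
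\end{proof}

These are the two frontiers given in~\cite{ALP}. Indeed, by Lemma~\ref{lem:box}, the segment ending at $(c_{k+1},r_{k+1})$ lies on the line
\[
\theta^{-k}A\,c+B\,r=t(Y)V_q(Y)+(\theta^{-k}-1)A\,V_q(H)+kAB .
\]

\section{Conclusion}

Each of the three frontiers follows from a linear inequality that can be checked term by term: over the turns of the search on the line, and over pairs of openings for boxes. On the line, the geometric strategy itself indicates which weights and which tangents to use. It would be interesting to know whether a similar argument gives the frontier for a star with three or more rays, where the Searcher must also choose the order in which to visit the rays.

\end{document}
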